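\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}

\title{Optimal Lagrange Parameters for Convex Demixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex demixing separates a superposition of $n$ structured signals in $\R^d$ by minimizing a weighted sum of convex regularizers. For randomly oriented signals, McCoy and Tropp located the phase transition of an idealized program, which is told the value of each regularizer at the true signal. They asked for weights with which the weighted sum provably does equally well.

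This paper answers their question for all finite convex regularizers and all measurement matrices of full row rank. We locate the phase transition for every choice of weights, to within $O(n\sqrt{d\log(nd)})$ measurements. The best weights can be computed for one signal at a time, and they attain the threshold of the idealized program. The proof extends the approximate kinematic formula from cones to randomly rotated closed convex sets.

\underline{Keywords:} Demixing, Lagrange parameters, phase transitions, random rotations, convex geometry.
\end{abstract}

\section{Introduction}

Many data sets are sums of a few simple parts, such as spikes and sinusoids, or a low-rank matrix and a sparse corruption. A standard model is
\[
 z=A\sum_{i=1}^n U_ix_i^\natural .
\]
The signals $x_i^\natural\in\R^d$ are unknown. The orthogonal matrices $U_i$, which describe their relative orientation, and the measurement matrix $A\in\R^{m\times d}$ are known. Given a convex function $f_i$ that promotes the structure of $x_i^\natural$, one tries to recover all the signals by solving
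\begin{equation}
 \min\ \sum_{i=1}^n\lambda_if_i(x_i)\quad\text{subject to}\quad A\sum_{i=1}^nU_ix_i=z. \tag{$P_\lambda$}
\end{equation}
Whether this works depends on the Lagrange parameters, or weights, $\lambda_i>0$.

The sharp theory of demixing avoids the weights. It studies the \emph{constrained program}, which fits $z$ subject to $f_i(x_i)\le f_i(x_i^\natural)$ for all $i$. If the $U_i$ are independent and Haar distributed, that program has a phase transition at $m=\delta_1+\dots+\delta_n$, where $\delta_i$ is the statistical dimension of the descent cone of $f_i$ at $x_i^\natural$ \cite{ALMT,MT13}. But the numbers $f_i(x_i^\natural)$ are rarely available. Lagrange duality is of little help, since the multipliers it provides depend on the particular instance.

McCoy and Tropp call the identification of optimal Lagrange parameters ``a significant open problem'' \cite[Sec.~1.2.4]{MT14}. It is also the first problem listed in \cite[Sec.~5]{MT13}, where they ask for parameters that provably reach the phase transition.

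\subsection{Previous results on the choice of parameters}

Explicit weights appear in many recovery guarantees, for instance \cite{DH,CLMW,WGMM}. These guarantees are sufficient conditions and do not identify a phase transition. Foygel and Mackey \cite{FM} proposed weights for \emph{corrupted sensing}, where there are two signals and one of them is observed through a Gaussian matrix. For that model, Sun, Cui and Liu \cite{SCL} found the transition of the weighted program and the best weight. This is the closest result we know. It relies on Gaussian comparison inequalities, which do not cover the matrix $A[U_1,\dots,U_n]$.

For unweighted $\ell_1$-minimization over several random orthogonal bases there is a replica prediction \cite{KVC}. Rigorous work on rotation invariant matrices includes \cite{TH}, for the Lasso with a random partial isometry, and \cite{GAK}, which uses vector approximate message passing \cite{RSF} to treat separable penalties asymptotically.

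Our starting point is Flinth's solution \cite{Flinth} of a different weighting problem: sparse recovery from Gaussian measurements with prior information on the support, previously studied in \cite{OKH}. There the threshold has the form $\inf_{\tau}\sum_iJ_i(\tau\lambda_i)$, where $J_i(\tau)$ is the mean squared distance from a Gaussian vector to a subdifferential dilated by $\tau$. Flinth absorbs $\tau$ into the weights. The optimization then splits into one convex problem per block, and the optimal threshold is the sum of the thresholds of the blocks.

\subsection{Contributions of this paper}

We carry this idea over to demixing. What is missing is a formula of the same shape for the threshold of $(P_\lambda)$. We prove that the threshold is
\begin{equation}\label{eq:mu}
 \mu(\lambda)=\inf_{\tau>0}\ \sum_{i=1}^n\Delta_{\partial f_i(x_i^\natural)}(\tau\lambda_i),\qquad \Delta_K(\tau)=d\bigl(1-w_K(\tau)^2\bigr),
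\end{equation}
where $w_K(\tau)$ is half the mean width of the part of $\tau K$ inside the unit ball (Theorem~\ref{th:threshold}). Flinth's substitution then shows that the $i$th weight should maximize the concave function $w_{\partial f_i(x_i^\natural)}$. With these weights the threshold is $\sum_i\delta_i$, up to the width of the transition (Theorem~\ref{th:main}).

The $i$th weight depends neither on $A$ nor on the other signals. For the $\ell_1$-norm and the nuclear norm it depends only on the dimensions and the sparsity or rank. In these cases one can take, up to a small correction,
\[
 \lambda_i=\frac{\tau_i}{\sqrt{d-J_i(\tau_i)}},\qquad \tau_i\text{ the minimizer of }J_i
\]
(Corollary~\ref{cor:explicit}). The numerator is the weight one would use for a Gaussian matrix. The denominator accounts for the orthogonality of the $U_i$.

The main work lies in \eqref{eq:mu}. The program $(P_\lambda)$ needs the sets $\lambda_iU_i\partial f_i(x_i^\natural)$ to have a common point. They are not cones, so conic integral geometry does not decide this. Theorem~\ref{th:kin} gives a criterion for arbitrary closed convex sets. We prove it by a change of variables of Kac--Rice type, a method applied to convex empirical risks in \cite{AMS}, together with a formula of Marcus, Spielman and Srivastava \cite{MSS} for expected determinants. The guiding picture, that a suitable combination of a minimizer and a gradient looks like a random direction, comes from message passing \cite{RSF}.

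Our transition window is wider than the one known for the constrained program, $O(\sqrt{nd})$, by a factor $\sqrt{n\log(nd)}$. It is $o(d)$ as long as $n=o(\sqrt{d/\log d})$.

\medskip
Throughout, $d\ge3$. We write $\norm{\cdot}$ for the Euclidean norm, $B$ and $\Sp$ for the unit ball and sphere of $\R^d$, and $V_d$ for the volume of $B$. Further, $\hat y=y/\norm y$ and $\pos(t)=\max(t,0)$. For a nonempty closed convex set $K$, $\Pi_K$ is the metric projection and $h_K(u)=\sup_{y\in K}\ip{u,y}$ is the support function. The $k$th elementary symmetric function of the eigenvalues of $H$ is $\sigma_k(H)$. The letters $C,c$ denote positive absolute constants that may change between occurrences.

\section{Width profiles and the measurement threshold}

We first fix the model. The matrices $U_1,\dots,U_n$ are independent and Haar distributed on $O(d)$, and $A$ is a fixed matrix of rank $m$. Each $f_i:\R^d\to\R$ is convex, and $x_i^\natural$ is a fixed vector that does not minimize $f_i$. Thus $\partial f_i(x_i^\natural)$ is a nonempty compact convex set that avoids the origin. We say that $(P_\lambda)$ \emph{succeeds} if $(x_i^\natural)_{i}$ is its only solution.

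\begin{defi}
Let $K\subseteq\R^d$ be a nonempty closed convex set, let $\tau\ge0$, and let $u$ be uniform on $\Sp$. If $\tau K\cap B\neq\emptyset$, put
\[
 w_K(\tau)=\E\,h_{\tau K\cap B}(u)\in[0,1],\qquad \Delta_K(\tau)=d\bigl(1-w_K(\tau)^2\bigr).
\]
Otherwise put $\Delta_K(\tau)=\infty$. We call $w_K$ the \emph{width profile} of $K$.
\end{defi}

The statistical dimension of a closed convex cone $K$ is $\delta(K)=d\,\E\,h_{K\cap B}(u)^2$, and the statistical dimensions of a cone and its polar add up to $d$ \cite{ALMT}. The polar of the descent cone of $f_i$ at $x_i^\natural$ is the closed cone $\mathcal C_i=\bigcup_{\tau\ge0}\tau\partial f_i(x_i^\natural)$ \cite[Cor.~23.7.1]{Rock}. Hence
\begin{equation}\label{eq:delta}
 \delta_i=d\bigl(1-\E\,h_{\mathcal C_i\cap B}(u)^2\bigr).
\end{equation}

We use two results from the literature. The first is concentration on the sphere.

\begin{theo}[\cite{Ledoux}, Ch.~5]\label{th:conc}
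If $F$ is $1$-Lipschitz on $\Sp$ and $u$ is uniform, then $\E\exp(t(F(u)-\E F(u)))\le\exp(t^2/d)$ for all real $t$. In particular, the variance of $F(u)$ is at most $2/d$.
\end{theo}

For such functions $F_i$ and independent uniform $u_i$, Chernoff's bound and a union bound over signs give
\begin{equation}\label{eq:conc}
 \PP\Bigl(\sum_{i=1}^n|F_i(u_i)-\E F_i(u_i)|>\zeta\Bigr)\le2^n\exp\Bigl(-\frac{d\zeta^2}{4n}\Bigr).
\end{equation}

\begin{theo}[\cite{MSS}]\label{th:mss}
Put $\tilde\sigma_k=\frac{(d-k)!}{d!}\sigma_k$. If $H,H'$ are symmetric $d\times d$ matrices and $W$ is Haar distributed on $O(d)$, then
\[
 \E\,\tilde\sigma_k(H+WH'W^T)=\sum_{i+j=k}\tilde\sigma_i(H)\tilde\sigma_j(H'),\qquad 0\le k\le d.
\]
\end{theo}

Since $\tilde\sigma_k(\kappa I)=\kappa^k/k!$, induction gives, for independent Haar matrices $W_i$,
\begin{equation}\label{eq:det}
 \E\det\Bigl(\kappa I+\sum_{i=1}^nW_iH_iW_i^T\Bigr)=\sum_{k_0+\dots+k_n=d}\frac{d!\,\kappa^{k_0}}{k_0!}\prod_{i=1}^n\frac{(d-k_i)!}{d!}\sigma_{k_i}(H_i).
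\end{equation}

The following theorem is the geometric core of the paper. It says that the numbers $\Delta_K(\tau)$ add like codimensions, provided all the sets are viewed at the same scale.

\begin{theo}\label{th:kin}
Let $K_1,\dots,K_n\subseteq\R^d$ be nonempty closed convex sets, let $0<t\le d$, and put
\[
 \Delta=\inf_{\tau>0}\sum_{i=1}^n\Delta_{K_i}(\tau),\qquad \eta=(nd)^{Cn}\exp\Bigl(-\frac{t^2}{400nd}\Bigr).
\]
\begin{enumerate}
\item[(i)] If $\Delta\le d-t$, then with probability at least $1-\eta$ we have $\bigcap_iU_iK_i\ne\emptyset$, and $q_1=\dots=q_n=0$ is the only solution of
\begin{equation}\label{eq:cert}
 \sum_iU_iq_i=0,\qquad\sum_ih_{K_i}(q_i)\le0 .
\end{equation}
\item[(ii)] If $\Delta\ge d+t$, then $\bigcap_iU_iK_i\subseteq\{0\}$ with probability at least $1-\eta$.
\end{enumerate}
\end{theo}

For cones, $\Delta_K$ does not depend on $\tau>0$, and we recover the approximate kinematic formula of \cite{ALMT,MT13} with a wider window. The proof needs two lemmas. The first concerns the exponent that will appear in our density estimate.

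\begin{lem}\label{lem:scalar}
Let $\kappa,\nu>0$. For $i=1,\dots,n$ let $\beta_i\in(0,1)$, $s_i>0$, $\theta_i\in(0,\pi/2)$ and
\begin{equation}\label{eq:ca}
 c_i=s_i(\beta_i-\sin^2\theta_i),\qquad a_i=s_i\sin\theta_i\cos\theta_i .
\end{equation}
Put $S=\kappa+\sum_i\beta_is_i$, $\rho=\kappa+\sum_ic_i$, and
\begin{gather*}
 Q_j=\nu^2+\sum_{i\ne j}s_i^2\sin^2\theta_i,\qquad \Theta_j=\frac{\rho^2}{\nu^2}+\sum_{i\ne j}\sin^2\theta_i,\\
 D_j=\Theta_j+\frac{a_j^2}{Q_j}-1-\log\frac{S^2\cos^2\theta_j}{Q_j}.
\end{gather*}
Then $D_j\ge0$ for all $j$. If $0<\zeta\le1$ and $D_j\le\zeta^2$ for all $j$, then:
\begin{enumerate}
\item[(a)] $\sum_i\sin^2\theta_i\le1+4\zeta$;
\item[(b)] for all $\theta_i'\in[0,\pi/2]$ with $\sum_i\sin^2\theta_i'\le1-4\zeta$,
\[
 \kappa+\sum_is_i\bigl(\beta_i\cos\theta_i\cos\theta_i'-(1-\beta_i)\sin\theta_i\sin\theta_i'\bigr)\ge0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
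Fix $j$ and put
\[
 R=S-s_j\sin^2\theta_j,\qquad \xi=Q_j^{-1/2}\bigl(S\cos\theta_j,\ (S-s_j)\sin\theta_j\bigr)\in\R^2 .
\]
Since $R=\rho+\sum_{i\ne j}s_i\sin^2\theta_i$, the Cauchy--Schwarz inequality gives $R^2\le Q_j\Theta_j$. Expanding the squares shows that $a_j^2+R^2=Q_j\norm\xi^2$. With $\log\xi_1^2\le2\xi_1-2$ we obtain
\[
 D_j=\Bigl(\Theta_j-\frac{R^2}{Q_j}\Bigr)+\norm\xi^2-1-\log\xi_1^2\ \ge\ \Bigl(\Theta_j-\frac{R^2}{Q_j}\Bigr)+\norm{\xi-(1,0)}^2 .
\]
Both terms on the right are nonnegative. If $D_j\le\zeta^2$, both are at most $\zeta^2$.

(a) We have $R/\sqrt{Q_j}=\xi_1\cos\theta_j+\xi_2\sin\theta_j$. Hence $\Theta_j\le(\cos\theta_j+\zeta)^2+\zeta^2\le\cos^2\theta_j+4\zeta$, which implies (a).

(b) Choose $j$ to minimize $\cos(\theta_j-\theta_j')$. The expression in (b) equals
\begin{align*}
 &\kappa+\sum_i\beta_is_i\cos(\theta_i-\theta_i')-\sum_is_i\sin\theta_i\sin\theta_i'\\
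 &\quad\ge S\cos(\theta_j-\theta_j')-s_j\sin\theta_j\sin\theta_j'-\sum_{i\ne j}s_i\sin\theta_i\sin\theta_i'\\
 &\quad\ge\sqrt{Q_j}\Bigl(\xi_1\cos\theta_j'+\xi_2\sin\theta_j'-\sqrt{\cos^2\theta_j'-4\zeta}\Bigr),
\end{align*}
again by Cauchy--Schwarz. The bracket is at least $(\cos\theta_j'-\zeta)-(\cos\theta_j'-2\zeta)>0$.
\end{proof}

We search for a common point of the sets $U_iK_i$ by solving a slightly perturbed least squares problem. Put
\[
 L=100nd,\qquad M=L^8,\qquad\kappa=1/M,
\]
and let $\epsilon\in[1/M,1]$. Let $g$ be a standard Gaussian vector and let $\ell_1,\dots,\ell_n$ be uniform on $[1,1+1/M]$, all independent of each other and of the $U_i$. Let $x$ be the minimizer of
\[
 \Psi(x)=\frac\kappa2\norm x^2-\epsilon\ip{g,x}+\frac12\sum_i\ell_i^{-2}\dist^2(\ell_iU_i^Tx,K_i).
\]
With $x_i=\ell_iU_i^Tx$ and $p_i=x_i-\Pi_{K_i}x_i$, it is characterized by
\begin{equation}\label{eq:kkt}
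 \Phi(x):=\kappa x+\sum_i\ell_i^{-1}U_ip_i=\epsilon g .
\end{equation}
Call $x$ \emph{moderate} if $1/M\le\norm x\le M$ and $\norm{p_i}\le M$ for all $i$. For tuples $y=(y_i)\in B^n$ and $u=(u_i)\in\Sp^n$, put
\[
 N(y,u)=\sum_i\bigl(1-\pos(\ip{y_i,u_i})^2\bigr).
\]
Each summand is a nonincreasing $2$-Lipschitz function of $\ip{y_i,u_i}$. We call $u$ a \emph{$\zeta$-witness} if
\begin{enumerate}
\item[(W1)] $N((\hat x_i)_i,u)\le1+5\zeta$, and
\item[(W2)] $\sum_i\ip{p_i,y_i}/\norm{x_i}\ge-2\kappa$ for every $y\in B^n$ with $N(y,u)\le1-5\zeta$.
\end{enumerate}
The next lemma finds a witness in any prescribed set of almost full measure.

\begin{lem}\label{lem:core}
Let $\zeta\in[1/L,1]$. Let $\Omega\subseteq\Sp^n$ be a fixed closed set whose complement has uniform probability $\pi_\Omega$. The probability that $x$ is moderate and $\Omega$ contains no $\zeta$-witness is at most
\[
 M^{Cn}\bigl(\pi_\Omega+\exp(-d\zeta^2/2)\bigr).
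\]
\end{lem}

\begin{proof}
Call the event $\mathcal N$. It depends only on $(x,x_1,\dots,x_n)$. We write $X\lesssim Y$ for $X\le M^{Cn}Y$, and $\gamma_\epsilon$ for the density of $\epsilon g$.

\emph{Change of variables.} The map $I-\Pi_{K_i}$ is the $1$-Lipschitz gradient of a convex function. Its derivative $H_i$ exists almost everywhere and is symmetric with $0\preceq H_i\preceq I$; set $H_i=0$ on the exceptional null set. Given the $U_i$ and $\ell_i$, the map $\Phi$ is a bi-Lipschitz bijection of $\R^d$. Therefore
\begin{equation}\label{eq:rice}
 \PP(\mathcal N)=\int\E\Bigl[1_{\mathcal N}\,\gamma_\epsilon(\Phi(x))\det\Bigl(\kappa I+\sum_iU_iH_i(x_i)U_i^T\Bigr)\Bigr]dx .
\end{equation}
From now on $x$ is a fixed point with $1/M\le\norm x\le M$. The vectors $x_i$ are then independent. Each lies in the shell $\norm x\le\norm{x_i}\le(1+1/M)\norm x$ and has density at most $M/(V_d\norm x^d)$.

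\emph{Discretization.} At least one of the first two standard basis vectors $e_1,e_2$ has a component of length at least $1/2$ orthogonal to $x_i$. So we can choose $b_i\in\{\pm M^{-4}e_1,\pm M^{-4}e_2\}$, as a measurable function of $x_i$, such that the component of $p_i+b_i$ orthogonal to $x_i$ has length at least $M^{-4}/2$. Write
\[
 p_i+b_i=\norm{x_i}(c_i'\hat x_i+a_i'v_i),\qquad v_i\in\Sp,\quad v_i\perp x_i,\quad a_i'>0 .
\]
Round $c_i',a_i'$ to the nearest multiples $c_i,a_i$ of $M^{-9}$, and call $(b_i,c_i,a_i)$ the \emph{label} of $x_i$. On $\mathcal N$ we have $a_i\ge M^{-6}$ and $\norm{(c_i,a_i)}\le M^3$. Thus the number of possible tuples of labels is $\lesssim1$. We fix one of them.

Given $x_1,\dots,x_n$, the vectors $\omega_i=U_iv_i$ are independent and uniform on the unit sphere of $x^\perp$. With $\rho=\kappa+\sum_ic_i$, the vector $\Phi(x)$ is within $M^{-3}$ of $\rho x+\norm x\sum_ia_i\omega_i$. Hence
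\[
 \gamma_\epsilon(\Phi(x))\le\Gamma:=\sup_{\norm y\le M^{-3}}\gamma_\epsilon\Bigl(\rho x+\norm x\sum_ia_i\omega_i+y\Bigr).
\]

\emph{The determinant.} Condition on the $x_i$ and the $\omega_i$. Let $W_i$ be independent Haar matrices. Let $O_i$ be a product of at most two reflections, chosen as a function of the pair $(W_i\hat x_i,W_iv_i)$, that maps this pair to $(\hat x,\omega_i)$. The law of $O_iW_i$ is invariant under right multiplication by orthogonal maps fixing $\hat x_i$ and $v_i$. So it is the conditional law of $U_i$.

Under this coupling, the quadratic forms of $\kappa I+\sum_iU_iH_iU_i^T$ and $\kappa I+\sum_iW_iH_iW_i^T$ agree on a subspace of codimension at most $2n$. Both have their eigenvalues in $[1/M,M]$. By interlacing, their determinants differ by a factor of at most $M^{4n}$. The conditional expectation of the determinant in \eqref{eq:rice} is therefore $\lesssim$ the right side of \eqref{eq:det}, which does not involve the $\omega_i$.

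The sum in \eqref{eq:det} has at most $M^n$ terms. We fix one of them, indexed by $k=(k_0,\dots,k_n)$, and put
\[
 \beta_i=\Bigl(1-\frac1d\Bigr)\frac{k_i}d+\frac1{d(n+1)}\in\Bigl[\frac1M,1-\frac1M\Bigr],\qquad i=0,\dots,n .
\]
For $i\ge1$ there are $s_i>0$ and $\theta_i\in(0,\pi/2)$ satisfying \eqref{eq:ca}, because $(\beta_i-\sin^2\theta)/(\sin\theta\cos\theta)$ takes every real value. From
\[
 c_i^2+a_i^2=s_i^2\bigl(\beta_i^2\cos^2\theta_i+(1-\beta_i)^2\sin^2\theta_i\bigr)
\]
we get $s_i\le M^4$. Put $s_0=\kappa/\beta_0$. Stirling's formula, together with $d\beta_0\le k_0+1$ and $1-\beta_i\ge(1-1/d)(1-k_i/d)$, gives
\begin{equation}\label{eq:coef}
 \frac{d!\,\kappa^{k_0}}{k_0!}\prod_{i=1}^n\frac{(d-k_i)!}{d!}
 \lesssim\frac{(d\kappa)^{k_0}}{k_0^{k_0}}\prod_{i=1}^n\Bigl(1-\frac{k_i}d\Bigr)^{d-k_i}
 \lesssim s_0^{k_0}\prod_{i=1}^n(1-\beta_i)^{d-k_i},
\end{equation}
where $0^0=1$.

\emph{The Gaussian factor.} Put $r=\norm x/\sqrt d$, $\epsilon'=\epsilon\sqrt{1+1/d}$ and $\nu=\epsilon'/r$. With this $\nu$ we use the notation of Lemma~\ref{lem:scalar}. Fix $j\in\{1,\dots,n\}$. For $i\ne j$, multiply $\omega_i$ by an independent random length to obtain a Gaussian vector $G_i$ in $x^\perp$ with covariance $r^2s_i^2\sin^2\theta_i\,I$. Let $\mathcal G_i$ be the event
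\[
 (1-M^{-8})a_i\norm x\le\norm{G_i}\le a_i\norm x .
\]
Bound the density of $G_i$ on this shell by its value at the outer radius. Since $a_i^2\norm x^2=d\cos^2\theta_i\cdot r^2s_i^2\sin^2\theta_i$, this and Stirling's formula give
\[
 \PP(\mathcal G_i)\ge M^{-8}V_{d-1}\Bigl(\frac{d\cos^2\theta_i}{2\pi}\Bigr)^{\frac{d-1}2}e^{-\frac d2\cos^2\theta_i}
 \ge M^{-C}\cos^d\theta_i\;e^{\frac d2\sin^2\theta_i}.
\]
The inequality $\norm{y'}^2\le(1+1/d)\norm y^2+(1+d)\norm{y-y'}^2$ shows that $\gamma_\epsilon(y)\le3\gamma_{\epsilon'}(y')$ whenever $\norm{y-y'}\le\epsilon/\sqrt d$. On $\bigcap_{i\ne j}\mathcal G_i$, replacing the terms $a_i\norm x\omega_i$ by $G_i$ moves their sum by at most $M^{-3}$, and $2M^{-3}\le\epsilon/\sqrt d$. The events $\mathcal G_i$ are independent of the $\omega_i$. Hence
\begin{align*}
 \E\Gamma\prod_{i\ne j}\PP(\mathcal G_i)&\le3\,\E\,\gamma_{\epsilon'}\Bigl(\rho x+a_j\norm x\omega_j+\sum_{i\ne j}G_i\Bigr)\\
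 &=3\,\frac{\sqrt{Q_j}}\nu\,(2\pi r^2Q_j)^{-d/2}\exp\Bigl(-\frac d2\Bigl(\frac{\rho^2}{\nu^2}+\frac{a_j^2}{Q_j}\Bigr)\Bigr).
\end{align*}
We have $\nu\ge M^{-2}$, so $\sqrt{Q_j}/\nu\le M^7$. Also $V_d\le(2\pi e/d)^{d/2}$. By the definition of $D_j$, we arrive at
\begin{equation}\label{eq:gauss}
 \E\Gamma\cdot S^d\prod_{i=1}^n\cos^d\theta_i\ \lesssim\ \frac{\exp(-dD_j/2)}{V_d\norm x^d}\qquad\text{for every }j .
\end{equation}

\emph{Integration over the $x_i$.} Put $t_i=1/(s_i(1-\beta_i))$ and
\[
 z_i=x_i+t_i(p_i+b_i).
\]
For fixed $b_i$, the map $x_i\mapsto z_i$ is injective and Lipschitz. Its Jacobian is $\det(I+t_iH_i)\ge t_i^{k_i}\sigma_{k_i}(H_i)$. By \eqref{eq:ca},
\[
 (1+t_ic_i)\hat x_i+t_ia_iv_i=\frac{\cos\theta_i}{1-\beta_i}\,\bar u_i,\qquad\text{where }\bar u_i=\cos\theta_i\,\hat x_i+\sin\theta_i\,v_i .
\]
This vector has length at least $t_ia_i\ge t_iM^{-6}$, and it is within $2t_iM^{-9}$ of $z_i/\norm{x_i}$. So whenever $x_i$ has the fixed label,
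\begin{equation}\label{eq:z}
 \norm{z_i}\le\Bigl(1+\frac2M\Bigr)\frac{\cos\theta_i}{1-\beta_i}\norm x,\qquad\norm{\hat z_i-\bar u_i}\le4M^{-3}.
\end{equation}
Let $\mathcal N'$ be the part of $\mathcal N$ with the fixed labels. We use the bound on the density of $x_i$, change variables to $z_i$, and bound the volume of the image by \eqref{eq:z}. This gives
\begin{equation}\label{eq:vol}
 \E\Bigl[1_{\mathcal N'}\prod_{i=1}^n(1-\beta_i)^{d-k_i}\sigma_{k_i}(H_i(x_i))\Bigr]\lesssim\prod_{i=1}^ns_i^{k_i}\cos^d\theta_i .
\end{equation}
If $(\hat z_i)_i\notin\Omega$ throughout $\mathcal N'$, the image fills at most a fraction $\pi_\Omega$ of the product of the balls in \eqref{eq:z}. The right side of \eqref{eq:vol} may then be multiplied by $\pi_\Omega$.

By the inequality of arithmetic and geometric means,
\[
 \prod_{i=0}^ns_i^{k_i}\le\Bigl(\frac1d\sum_{i=0}^nk_is_i\Bigr)^d\le\Bigl(1-\frac1d\Bigr)^{-d}S^d\le4S^d .
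\]
Multiply \eqref{eq:coef}, \eqref{eq:gauss} and \eqref{eq:vol}. The contribution of the fixed labels and the fixed $k$ to the integrand in \eqref{eq:rice} is
\begin{equation}\label{eq:total}
 \lesssim\frac{\exp(-d\max_jD_j/2)}{V_d\norm x^d},
\end{equation}
with an additional factor $\pi_\Omega$ in the case just described.

\emph{The witness.} If $\max_jD_j>\zeta^2$, the numerator in \eqref{eq:total} is at most $\exp(-d\zeta^2/2)$. Otherwise we claim that $u=(\hat z_i)_i$ is a $\zeta$-witness whenever the $x_i$ have the fixed labels.

By \eqref{eq:z}, replacing $u$ by $\bar u=(\bar u_i)_i$ changes $N$ by at most $8nM^{-3}\le\zeta$. So (W1) follows from Lemma~\ref{lem:scalar}(a). For (W2), let $N(y,u)\le1-5\zeta$. Then $N(y,\bar u)\le1-4\zeta$, so $\ip{y_i,\bar u_i}=\cos\theta_i'$ with angles $\theta_i'$ as in Lemma~\ref{lem:scalar}(b). With $\bar u_i^\perp=-\sin\theta_i\,\hat x_i+\cos\theta_i\,v_i$, we have
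\[
 c_i\hat x_i+a_iv_i=s_i\bigl(\beta_i\cos\theta_i\,\bar u_i+(1-\beta_i)\sin\theta_i\,\bar u_i^\perp\bigr),\qquad\ip{y_i,\bar u_i^\perp}\ge-\sin\theta_i' .
\]
Lemma~\ref{lem:scalar}(b) now gives $\sum_i\ip{c_i\hat x_i+a_iv_i,y_i}\ge-\kappa$. The vector $p_i/\norm{x_i}$ is within $2M^{-3}\le\kappa/n$ of $c_i\hat x_i+a_iv_i$, and (W2) follows.

In the second case, therefore, $(\hat z_i)_i\notin\Omega$ throughout $\mathcal N'$. As $D_j\ge0$, the contribution is $\lesssim\pi_\Omega/(V_d\norm x^d)$. It remains to sum over the labels and over $k$, and to note that $1/(V_d\norm x^d)$ has integral $2d\log M$ over $1/M\le\norm x\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kin}]
Put $\zeta=t/(10d)$. If $\zeta<1/L$, then $\eta\ge1$ and there is nothing to prove. So let $\zeta\ge1/L$. In each part we show that if the $U_i$ violate the conclusion, then the event of Lemma~\ref{lem:core} has conditional probability at least $1/8$. We will use that $\PP(\norm g>L)\le d/L^2\le10^{-4}$.

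\emph{Part (i).} Choose $\tau>0$ with $\sum_i(1-w_i^2)\le1-8\zeta$, where $w_i=w_{K_i}(\tau)$, and replace $K_i$ by $\tau K_i\cap B$. It suffices to prove the claim about \eqref{eq:cert} for these compact sets. Indeed, every solution for the original sets is a solution for the new ones. And if $\bigcap_iU_iK_i=\emptyset$, then separating $\prod_iK_i$ from the subspace $\{(U_i^Ty)_i:y\in\R^d\}$ produces a nonzero solution.

Suppose $q\in\R^{nd}$ is a unit vector solving \eqref{eq:cert}. Among the $2nd$ signed coordinate vectors of length $L^{-2}$ in $\R^{nd}$, some $b=(b_i)$ has $\ip{b,q}\le-L^{-2}/\sqrt{nd}$. Put $K_i'=(1-L^{-2})K_i+b_i\subseteq B$. For every $y\in\R^d$,
\[
 \frac{L^{-2}}{\sqrt{nd}}\le\sum_i\bigl(\ip{q_i,U_i^Ty}-h_{K_i'}(q_i)\bigr)\le\sum_i\norm{q_i}\dist(U_i^Ty,K_i').
\]
Hence
\begin{equation}\label{eq:far}
 \sum_i\dist^2(U_i^Ty,K_i')\ge L^{-5}\qquad\text{for all }y\in\R^d .
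\end{equation}
By a union bound, it is enough to estimate the probability of \eqref{eq:far} for a fixed $b$.

We apply Lemma~\ref{lem:core} to the sets $K_i'$, with $\epsilon=L^{-7}$ and
\[
 \Omega=\Bigl\{u:\sum_i|h_{K_i}(u_i)-w_i|\le\zeta\Bigr\}.
\]
The map $\Phi$ is $(n+1)$-Lipschitz. So $\norm x<1/M$ forces $g$ into a ball of radius $(n+1)/L$ determined by the $U_i$ and $\ell_i$, which has probability at most $1/10$. Thus $\norm x\ge1/M$ and $\norm g\le L$ with conditional probability at least $1/2$. Assume both. By \eqref{eq:kkt},
\begin{equation}\label{eq:radial}
 \sum_i\ell_i^{-2}\ip{p_i,x_i}\le\epsilon L\norm x .
\end{equation}
Each term on the left is at least $\norm x^2-\norm x$, because $K_i'\subseteq B$. So $\norm x\le2$, $\norm{x_i}\le3$ and $\norm{p_i}\le4$. In particular $x$ is moderate.

Suppose that $u\in\Omega$ is a $\zeta$-witness. Let $y_i\in K_i'$ maximize $\ip{u_i,\cdot}$. Then $\ip{y_i,u_i}\ge h_{K_i}(u_i)-2L^{-2}$, so
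\[
 N(y,u)\le\sum_i(1-w_i^2)+2\zeta+4nL^{-2}\le1-5\zeta .
\]
Since $x_i-p_i$ is the projection of $x_i$ onto $K_i'$, we have $\ip{p_i,y_i}\le\ip{p_i,x_i}-\norm{p_i}^2$. Now (W2), multiplied by $\norm x$, and \eqref{eq:radial} give
\[
 \sum_i\ell_i^{-1}\norm{p_i}^2\le2\kappa\norm x+\sum_i\ell_i^{-1}\ip{p_i,x_i}\le4\kappa+\frac{12n}M+2\epsilon L\le3L^{-6}.
\]
As $\dist(U_i^Tx,K_i')\le\norm{p_i}+2/M$, the sum in \eqref{eq:far} is at most $13L^{-6}$ at the point $x$. So under \eqref{eq:far} there is no witness in $\Omega$. Lemma~\ref{lem:core} and \eqref{eq:conc} finish the proof of (i).

\emph{Part (ii).} For $R>0$, let $\mathcal A_R$ be the event that some $x^\circ$ with $R\le\norm{x^\circ}\le2R$ satisfies $\dist(U_i^Tx^\circ,K_i)\le L^{-4}R$ for all $i$. We first show that $\PP(\mathcal A_R)\le\eta$. A common dilation of the sets does not change $\Delta$, so we may take $R=1$.

Let $\epsilon=8n/M$. Let $\mathcal R$ be the set of multiples $r$ of $L^{-4}$ in $(0,L^3]$ for which all the sets $r^{-1}K_i\cap B$ are nonempty, and put
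\[
 \Omega=\Bigl\{u:\sum_i\bigl|h_{r^{-1}K_i\cap B}(u_i)-w_{K_i}(1/r)\bigr|\le\zeta\ \text{ for all }r\in\mathcal R\Bigr\}.
\]
By \eqref{eq:conc}, $\pi_\Omega\le L^72^n\exp(-d\zeta^2/(4n))$.

On $\mathcal A_1$, we have $\ip{g,x^\circ}\ge1$ and $\norm g\le L$ with conditional probability at least $1/8$. In that case $\Psi(x)\le\Psi(x^\circ)\le2/M+2n/M-\epsilon\le-\epsilon/2$, so
\[
 \frac\epsilon2+\frac\kappa2\norm x^2+\frac14\sum_i\norm{p_i}^2\le\epsilon L\norm x .
\]
It follows that $1/(2L)\le\norm x\le L^2$ and $\norm{p_i}^2\le8\epsilon L^2\norm x^2\le L^{-4}\norm x^2$. So $x$ is moderate.

Choose a multiple $r$ of $L^{-4}$ between $(1+2L^{-2})\norm x$ and $(1+3L^{-2})\norm x$. The point $(x_i-p_i)/r$ belongs to $r^{-1}K_i\cap B$ and is within $4L^{-2}$ of $\hat x_i$. Hence $r\in\mathcal R$, and every $u\in\Omega$ satisfies
\[
 N((\hat x_i)_i,u)\ge\frac1d\sum_i\Delta_{K_i}(1/r)-2\zeta-8nL^{-2}\ge1+7\zeta .
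\]
This violates (W1), so Lemma~\ref{lem:core} gives the bound on $\PP(\mathcal A_R)$.

It remains to treat all scales at once. Put $R_0=\max_i\dist(0,K_i)$, and suppose that $0\ne y\in\bigcap_iU_iK_i$. If $R_0=0$, then $\mathcal A_R$ holds for every $R\le\norm y$, and we conclude by Fatou's lemma. Let $R_0>0$, so that $\norm y\ge R_0$. If $\norm y\le L^4R_0$, then $\mathcal A_{2^jR_0}$ holds for some integer $0\le j\le4\log_2L$. Otherwise take $R=L^4R_0$ and $x^\circ=R\hat y$. By convexity of the distance function, $\dist(U_i^Tx^\circ,K_i)\le R_0=L^{-4}R$, so $\mathcal A_R$ holds. A union bound, absorbed by increasing $C$, completes the proof.
\end{proof}

We can now locate the phase transition of $(P_\lambda)$ for all weights.

\begin{theo}\label{th:threshold}
Let $\lambda\in(0,\infty)^n$, let $\mu(\lambda)$ be given by \eqref{eq:mu}, and for $0<t\le d$ put
\[
 \eta(t)=(nd)^{Cn}\exp\Bigl(-\frac{ct^2}{nd}\Bigr).
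\]
If $m\ge\mu(\lambda)+t$, then $(P_\lambda)$ succeeds with probability at least $1-\eta(t)$. If $m\le\mu(\lambda)-t$, then with probability at least $1-\eta(t)$ the tuple $(x_i^\natural)_i$ is not a solution of $(P_\lambda)$.
\end{theo}

\begin{proof}
Let $K_i=\lambda_i\partial f_i(x_i^\natural)$ for $i\ge1$, and let $K_0$ be the range of $A^T$. Then $\E h_{K_0\cap B}(u)^2=m/d$, so Theorem~\ref{th:conc} gives $d-m\le\Delta_{K_0}(\tau)\le d-m+2$ for all $\tau>0$. Let $U_0$ be another independent Haar matrix. The tuples $(U_0^TU_i)_{i\ge1}$ and $(U_i)_{i\ge1}$ have the same law, so Theorem~\ref{th:kin} applies to $K_0,\dots,K_n$ with $K_0$ left unrotated. We may assume $t\ge4$.

Suppose $(x_i^\natural+q_i)_i$ is another feasible point whose objective value is no larger. Then $\sum_{i\ge1}h_{K_i}(q_i)\le0$ by the subgradient inequality. Moreover $q_0=-\sum_{i\ge1}U_iq_i$ lies in $\ker A$, so $h_{K_0}(q_0)=0$. This is a nonzero solution of \eqref{eq:cert}, and part (i) gives the first claim.

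If $(x_i^\natural)_i$ solves $(P_\lambda)$, the optimality condition provides $y\in K_0$ with $U_i^Ty\in K_i$ for all $i\ge1$. Since $0\notin K_1$, we have $y\ne0$. Part (ii) gives the second claim.
\end{proof}

The same event gives stability for the penalized form of the program used in \cite{MT13}. Let $z=A(\sum_iU_ix_i^\natural+v)$ with noise $v\ne0$, and let $(x_i^\natural+q_i)_i$ minimize
\[
 \norm v\sum_i\lambda_if_i(x_i)+\Bigl\Vert A^\dagger\Bigl(A\sum_iU_ix_i-z\Bigr)\Bigr\Vert^2 .
\]
Put $Tq=A^\dagger A\sum_iU_iq_i$ and $F(q)=\sum_ih_{K_i}(q_i)$. If \eqref{eq:cert} has only the trivial solution, compactness gives a number $\Lambda$, depending on the instance but not on $v$, such that $\norm q\le\Lambda(\norm{Tq}+\pos(F(q)))$ and $F(q)\ge-\Lambda\norm{Tq}$ for all $q$. Optimality yields $\norm vF(q)+\norm{Tq}^2\le2\norm v\norm{Tq}$. Hence $F(q)\le\norm v$ and $\norm{Tq}\le(\Lambda+2)\norm v$, and so $\norm q\le\Lambda(\Lambda+3)\norm v$.

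\section{Optimizing $\mu(\lambda)$}

As in \cite{Flinth}, the weights enter \eqref{eq:mu} only through the products $\tau\lambda_i$. So we can study one profile at a time. We abbreviate $w_i=w_{\partial f_i(x_i^\natural)}$ and $\Delta_i=\Delta_{\partial f_i(x_i^\natural)}$, and put $T_i=1/\dist(0,\partial f_i(x_i^\natural))$. The profile $w_i$ is defined exactly on $[0,T_i]$.

\begin{prop}\label{prop:opt}
The function $w_i$ is concave and continuous, and it attains its maximum at some $\lambda_i^*\in(0,T_i]$. Moreover,
\[
 \delta_i\le\Delta_i(\lambda_i^*)\le\delta_i+4\sqrt{d\log(d+1)}+10 .
\]
\end{prop}

\begin{proof}
Write $K_\tau=\tau\partial f_i(x_i^\natural)\cap B$. Convexity gives
\[
 \theta K_\tau+(1-\theta)K_{\tau'}\subseteq K_{\theta\tau+(1-\theta)\tau'}\qquad(0\le\theta\le1),
\]
which is the counterpart of the inclusion used in \cite{Flinth}. So $\tau\mapsto h_{K_\tau}(u)$ is concave for every $u\in\Sp$. It is upper semicontinuous by compactness, and therefore continuous on $[0,T_i]$. The average $w_i$ inherits both properties. Since $w_i\ge0=w_i(0)$, there is a positive maximizer. Denote the maximum by $w^*$.

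Put $Y=h_{\mathcal C_i\cap B}(u)=\max_\tau h_{K_\tau}(u)$. Then $(w^*)^2\le\E Y^2$, and \eqref{eq:delta} gives the lower bound.

For the upper bound, consider a concave function from $[0,T_i]$ to $[-1,1]$. Moving from its maximizer towards the farther endpoint, we reach a multiple of $T_i/d$ after covering a fraction of at most $2/d$ of the way. The value decreases by at most $4/d$. Applying Theorem~\ref{th:conc} at these $d+1$ multiples, we get
\[
 \E Y\le w^*+\frac4d+2\sqrt{\frac{\log(d+1)}d}.
\]
Finally, $\E Y^2\le(\E Y)^2+2/d$ and $(\E Y)^2-(w^*)^2\le2(\E Y-w^*)$.
\end{proof}

In the standard examples it is not necessary to compute the profile. The weight can be read off from the familiar function
\[
 J_i(\tau)=\E\dist^2\bigl(g,\tau\partial f_i(x_i^\natural)\bigr).
\]

\begin{cor}\label{cor:explicit}
Suppose that $\tau_i>0$ minimizes $J_i$, and put
\begin{equation}\label{eq:explicit}
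 \tilde\lambda_i=\frac{\tau_i}{\sqrt{d-J_i(\tau_i)}+2\sqrt{\log d}} .
\end{equation}
Then $\Delta_i(\tilde\lambda_i)\le J_i(\tau_i)+C\sqrt{d\log d}$.
\end{cor}

\begin{proof}
Let $K=\tau_i\partial f_i(x_i^\natural)$ and $y=\Pi_Kg$. For $s>0$ we have $\E\norm{g-sy}^2\ge J_i(s\tau_i)\ge J_i(\tau_i)$, with equality at $s=1$. Differentiating at $s=1$ gives
\[
 \E\ip{g,y}=\E\norm y^2=d-J_i(\tau_i)=:D .
\]
Let $R=\sqrt D+2\sqrt{\log d}$. The function $g\mapsto\norm y$ is $1$-Lipschitz. So Gaussian concentration gives $\PP(\norm y>R)\le d^{-2}$ and $\E\norm y^4\le CR^4$. In particular $K\cap RB\neq\emptyset$, and
\[
 \E\,h_{K\cap RB}(g)\ge\E\ip{g,y}-2\,\E\bigl[\norm g\norm y1_{\{\norm y>R\}}\bigr]\ge D-CR
\]
by H\"older's inequality. The left side is at most $R\sqrt d\,w_i(\tilde\lambda_i)$. Hence $\sqrt d\,w_i(\tilde\lambda_i)\ge\sqrt D-2\sqrt{\log d}-C$, which implies the claim.
\end{proof}

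For the $\ell_1$-norm and the nuclear norm, the error estimate \cite[Thm.~4.3]{ALMT} gives $J_i(\tau_i)\le\delta_i+2\sqrt d$. We can now state the answer to the question of McCoy and Tropp.

\begin{theo}\label{th:main}
For each $i$, let $\lambda_i^*>0$ maximize $w_i$. Then $\lambda^*$ minimizes $\mu$, and
\[
 \sum_i\delta_i\le\mu(\lambda^*)=\sum_i\Delta_i(\lambda_i^*)\le\sum_i\delta_i+Cn\sqrt{d\log d}.
\]
There are absolute constants $C,c>0$ such that, for $0<t\le d$, each of the following holds with probability at least $1-(nd)^{Cn}\exp(-ct^2/(nd))$.
\begin{enumerate}
\item[(i)] If $m\ge\sum_i\delta_i+t$, then $(P_{\lambda^*})$ succeeds.
\item[(ii)] If $m\le\sum_i\delta_i-t$, then $(P_\lambda)$ fails for all $\lambda\in(0,\infty)^n$ simultaneously.
\end{enumerate}
Statement (i) also holds for the weights \eqref{eq:explicit}, provided that $J_i(\tau_i)\le\delta_i+2\sqrt d$ for all $i$.
\end{theo}

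\begin{proof}
For all $\lambda$ and $\tau$ we have $\sum_i\Delta_i(\tau\lambda_i)\ge\sum_i\Delta_i(\lambda_i^*)$, with equality for $\lambda=\lambda^*$ and $\tau=1$. Together with Proposition~\ref{prop:opt}, this proves the first assertion.

If $t$ is at least twice $\mu(\lambda^*)-\sum_i\delta_i$, then (i) follows from Theorem~\ref{th:threshold} with $t/2$ in place of $t$. Otherwise $t^2/(nd)\le Cn\log d$, and the probability bound is trivial once its constant $C$ is large enough. By Corollary~\ref{cor:explicit}, the same argument applies to $\tilde\lambda$.

Statement (ii) is the known converse for the constrained program \cite{MT13}; we derive it for completeness. If $(P_\lambda)$ succeeds for some $\lambda$, then the range of $A^T$ and the cones $U_i\mathcal C_i$ share a nonzero point. Since $\Delta_{\mathcal C_i}\ge\delta_i$ by \eqref{eq:delta}, Theorem~\ref{th:kin}(ii) applies.
\end{proof}

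So the weights $\lambda^*$, which are fixed before the $U_i$ are drawn, have the same threshold as weights tuned to each instance with knowledge of the true signals.

\section{An example}

Let $f_i$ be the $\ell_1$-norm, and let $x_i^\natural$ have $\alpha d$ nonzero entries, where $0<\alpha<1$. Write $\gamma$ for a standard normal variable. Then
\[
 J_i(\tau)/d=\alpha(1+\tau^2)+(1-\alpha)\,\E\pos(|\gamma|-\tau)^2 .
\]
The minimum $\psi(\alpha)$ of this function is the usual threshold of basis pursuit \cite{ALMT}. The minimizer $\tau(\alpha)$ solves $\alpha\tau=(1-\alpha)\E\pos(|\gamma|-\tau)$. It is exactly the optimal weight in \cite{Flinth} for a block of density $\alpha$ under Gaussian measurements. For demixing sparse signals of fixed densities $\alpha_i$, formula \eqref{eq:explicit} gives instead
\[
 \sqrt d\,\tilde\lambda_i\longrightarrow\frac{\tau(\alpha_i)}{\sqrt{1-\psi(\alpha_i)}}\qquad(d\to\infty).
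\]
The difference can be large. Take $n=2$ and $m=d$, so that the phase boundary is $\psi(\alpha_1)+\psi(\alpha_2)=1$. On this boundary the ratio of our two weights is the Gaussian ratio multiplied by $\sqrt{\psi(\alpha_1)/\psi(\alpha_2)}$. This factor is about $2.2$ for $\alpha_1=1/2$, and it is unbounded as $\alpha_2\to0$.

The whole profile also has an explicit limit. For $b>0$, the projection $y$ of $g/b$ onto $K=\partial f_i(x_i^\natural)$ maximizes $\ip{g,\cdot}$ over $K\cap\norm yB$. By the law of large numbers,
\[
 \frac{\norm y^2}d\to r(b)^2:=\alpha+(1-\alpha)\,\E\min(1,\gamma^2/b^2),\qquad\frac{\ip{g,y}}d\to\frac{(1-\alpha)\,\PP(|\gamma|\le b)}b .
\]
The maximum is monotone in the radius, both limits are continuous in $b$, and $r(b)$ decreases strictly from $1$ to $\sqrt\alpha$. Therefore
\[
 w_i\Bigl(\frac1{r(b)\sqrt d}\Bigr)\longrightarrow\frac{(1-\alpha)\,\PP(|\gamma|\le b)}{b\,r(b)} .
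\]
For $r\ge1$ the ball plays no role, and $w_i(1/(r\sqrt d))\to(1-\alpha)\sqrt{2/\pi}/r$. For $r<\sqrt\alpha$ the intersection is empty. These formulas give the terms of \eqref{eq:mu} for arbitrary weights, including unweighted basis pursuit over a union of random orthogonal bases.

\end{document}
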